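# Exact transport asymptotics for occupation measures of ergodic diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal transport cost between the occupation measure of an ergodic diffusion on a closed $d$-dimensional manifold and its invariant law. The cost is the $p$-th power of the distance. For $d\ge5$ and all $p>0$, and for $d\in\{3,4\}$ and $p<(d-2)/2$, we prove that the rescaled cost converges in $L^1$, and we identify the limit through Brownian interlacements. Reversibility is not required. For Brownian motion on the flat torus, this proves a conjecture of Mariani and Trevisan for all these exponents. The same argument gives the exact asymptotics of bipartite matching with a non-uniform density, for every $p>0$ and $d\ge3$. The main tools are concentration bounds obtained by martingale approximation and a cut-off procedure for stationary couplings.

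## 1 Introduction

The occupation measure of an ergodic diffusion is the basic estimator of its invariant law. Its transport distance to that law has a well-understood order of magnitude, but exact asymptotics are available only in part. This paper determines them throughout the regime in which the cost is produced at the microscopic scale.

For the quadratic cost on compact manifolds, Wang and Zhu (2023) found the exact asymptotics in dimension $d\le3$ and the order $T^{-2/(d-2)}$ for $d\ge5$. Trevisan, Wang and Zhu (2025) found the constant in the critical dimension $d=4$, where a logarithm appears. For Brownian motion on the flat torus and power costs, Mariani and Trevisan (2025) bounded the upper limit by a constant defined through Brownian interlacements in large cubes. They conjectured that this bound is sharp and proposed an extension to diffusions on manifolds.

The obstacle is familiar from independent samples. Cutting space into cubes gives an upper bound. Allowing free transport to the boundaries of the cubes gives a lower bound, but with a different constant. A limit formula for non-uniform densities and $p=1$ was put forward by Dobrić and Yukich (1995). The general bounds of Barthe and Bordenave (2013) and of Dereich, Scheutzow and Schottstedt (2013) contain two constants, whose equality was left open. For the uniform law on a cube, convergence for all $p\ge1$ and $d\ge3$ is due to Goldman and Trevisan (2021).

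The closest earlier work is Huesmann, Goldman and Trevisan (2024). They close the gap for $p=2$ in the one-sample problem, and they also treat Brownian occupation measures in the flat setting. Their proof uses stability estimates for quadratic transport. To our knowledge, the problem has remained open for $p\neq2$, for general diffusions on manifolds, and for two samples with a non-uniform density.

Our starting point is the method of Aeckerle-Willems and Strauch (2018) for empirical processes of scalar diffusions. They solve a Poisson equation to turn an additive functional into a martingale, control its bracket through the occupation density, and then chain. We use the same scheme with Green function bounds in place of local time. An exponential version of it also identifies the microscopic limit.

The new step is to cut a stationary coupling off with asymptotically no loss, for any $p$. Stationary transport problems and their construction by random shifts come from Huesmann and Sturm (2013). Correcting cell masses in a negative Sobolev norm follows Goldman and Trevisan (2021). Smooth cut-offs are a standard device in homogenisation; see Dal Maso and Modica (1986).

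### Basic framework and outline of the paper

**Definition 1.** Let $M$ be a closed connected Riemannian manifold of dimension $d\ge3$, and let $b$ be a smooth vector field. We denote by $X$ the stationary diffusion with generator $\mathcal L=\frac12\Delta+b\cdot\nabla$. Its invariant law $\mu$ has a smooth positive density $\rho$, and its occupation measure is
$$\mu_T:=\frac1T\int_0^T\delta_{X_t}\,dt .$$

We write $|x-y|$ for the Riemannian distance, and $dx$ and $|A|$ for the volume.

**The cost.** Fix $p>0$ and put $s:=p\wedge1$ and $q:=p\vee1$, so that $p=sq$. For finite measures of equal mass, set
$$\mathcal W(\alpha,\beta):=\min_\pi\int|x-y|^p\,\pi(dx,dy),\qquad \mathsf D:=\mathcal W^{1/q},$$
where $\pi$ ranges over the couplings of $\alpha$ and $\beta$. Then $\mathsf D$ is a metric, and $\mathcal W$ is homogeneous and subadditive in the pair $(\alpha,\beta)$. On a space $E$ we have $\mathcal W(\alpha,\beta)\le(\operatorname{diam}E)^p|\alpha-\beta|(E)$.

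**Concentration and local limit.** Sections 2 and 3 describe $\mu_T$ above and at the scale $\varepsilon=T^{-1/(d-2)}$.

**Exact asymptotics.** The main result, Theorem 8 in Section 4, states that for $d-2>2s$,
$$T^{p/(d-2)}\,\mathcal W(\mu_T,\mu)\longrightarrow c_{d,p}\int_M\rho^{1-p/(d-2)}\,dx\qquad\text{in }L^1(\mathbb P).$$
It follows from a theorem on pairs of random measures, which is proved in the Appendix.

**Independent samples.** Section 5 applies that theorem to matching problems.

## 2 Preliminaries

Let $G(r)=\Gamma(d/2-1)(2\pi^{d/2})^{-1}r^{2-d}$ be the Green function of Brownian motion in $\mathbb R^d$. We also write $G$ for the associated convolution operator.

**Lemma 2 (Poisson equation).** There is a linear map $\mathcal G$ from bounded Borel functions to $\bigcap_{m<\infty}W^{2,m}(M)$ such that $-\mathcal L\mathcal Gf=f-\mu(f)$ and
$$|\mathcal Gf(x)|\lesssim\int\frac{|f(y)|}{|x-y|^{d-2}}dy,\qquad|\nabla\mathcal Gf(x)|\lesssim\int\frac{|f(y)|}{|x-y|^{d-1}}dy,\tag{1}$$
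$$\Big|\mathcal Gf(x)-\int G(|x-y|)f(y)\,dy\Big|\lesssim\int\frac{|f(y)|}{|x-y|^{d-5/2}}dy.\tag{2}$$

*Proof.* The Green operator $\mathcal G_0$ of $\frac12\Delta$ satisfies (1) and (2) by its parametrix construction (Aubin 1998, Chapter 4). The operator $R:=b\cdot\nabla\mathcal G_0$ has a kernel of order $|x-y|^{1-d}$. Hence $R^{d+1}$ has a bounded kernel.

By the Fredholm alternative and elliptic regularity, there is a linear solution operator $\mathcal S$ with $-\mathcal L\mathcal Sh=h-\mu(h)$ and $\|\mathcal Sh\|_{W^{2,m}}\le C_m\|h\|_\infty$. In particular, $\|\mathcal Sh\|_{C^1}\lesssim\|h\|_\infty$. Put
$$\mathcal G:=\sum_{k=0}^d\mathcal G_0R^k+\mathcal SR^{d+1}.$$
Since $-\mathcal L\mathcal G_0f=f-Rf$ up to a constant, $-\mathcal L\mathcal Gf-f$ is constant. Integration against $\mu$ identifies this constant.

For $k\ge1$, the kernels of $\mathcal G_0R^k$ and $\nabla\mathcal G_0R^k$ are $O(|x-y|^{5/2-d})$ and $O(|x-y|^{1-d})$. The last term of $\mathcal Gf$ is $O(\|f\|_{L^1})$ in $C^1$. ∎

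**Proposition 3 (Concentration of the occupation measure).** Let $\varepsilon=T^{-1/(d-2)}\le\operatorname{diam}M$. For all $m\ge1$, $x\in M$, $r\ge\varepsilon$ and Borel functions $f$ with $|f|\le\mathbf 1_{B(x,r)}$,
$$\|\mu_T(f)-\mu(f)\|_{L^m(\mathbb P)}\le C_m\,r^d(\varepsilon/r)^{(d-2)/2}.$$

*Proof.* We may assume $r\le\operatorname{diam}M$. Put $\varphi=\mathcal Gf$ and $g=|\nabla\varphi|^2$. The Itô–Krylov formula gives
$$T(\mu_T(f)-\mu(f))=\varphi(X_0)-\varphi(X_T)+N_T,$$
where $N$ is a continuous martingale with $\langle N\rangle_T=\int_0^Tg(X_t)\,dt$.

By (1), $\|\varphi\|_\infty\lesssim r^2$ and $g(y)\lesssim r^{2d}(r+|x-y|)^{2-2d}$. Consequently
$$\|g\|_{L^1}\lesssim r^{d+2},\qquad\|\mathcal Gg\|_\infty\lesssim r^2\|g\|_\infty+r^{2-d}\|g\|_{L^1}\lesssim r^4 .$$
A second martingale approximation, now for $g$, yields
$$\sup_y\mathbb E_y\int_0^Tg(X_t)\,dt\le T\mu(g)+2\|\mathcal Gg\|_\infty\lesssim Tr^{d+2},$$
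because $Tr^{d-2}\ge1$. By the Markov property (Khasminskii's lemma), $\mathbb E\langle N\rangle_T^k\le k!\,(CTr^{d+2})^k$. The Burkholder–Davis–Gundy inequality gives $\|N_T\|_{L^m}\le C_m(Tr^{d+2})^{1/2}$, and this bound also dominates $r^2$. Divide by $T$. ∎

## 3 The local limit of the occupation measure

From now on, $E$ is a closed connected Riemannian manifold or a Euclidean cube.

**Definition 4.** A *zoom at* $x\in E$, along a sequence $\varepsilon\to0$, is a sequence of smooth embeddings $\iota_\varepsilon:B(0,R_\varepsilon)\subset\mathbb R^d\to E$ with the following properties:

- $R_\varepsilon\to\infty$ and $\iota_\varepsilon(0)\to x$;
- $\varepsilon^{-2}$ times the pulled-back metric tends to the Euclidean metric, locally uniformly.

For a cube we allow only interior points $x$ and maps $\iota_\varepsilon(y)=x_\varepsilon+\varepsilon y$. The *blow-up* of a measure $\alpha$ is the measure $A\mapsto\varepsilon^{-d}\alpha(\iota_\varepsilon(A))$.

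Let $\mathcal I_u$ be the occupation measure of Brownian interlacements, normalised to have intensity $u\,dy$, and let $\mathcal I=\mathcal I_1$. We use only its Laplace functional (Sznitman 2013): for $V\in C_c(\mathbb R^d)$ with $\|G|V|\|_\infty<1$,
$$\log\mathbb Ee^{\mathcal I_u(V)}=u\int Vh\,dy,\qquad h=\sum_{k\ge0}(GV)^k1 .\tag{3}$$
Formula (3) shows that $\mathcal I_u$ is stationary, non-deterministic and invariant in law under $y\mapsto-y$. It also shows that $\mathcal I_u$ has the law of $u^{1-d/(d-2)}\mathcal I(u^{1/(d-2)}\,\cdot)$. Since $G$ decays, (3) is asymptotically additive for functions with distant supports. Hence $\mathcal I_u$ is mixing.

**Proposition 5.** Let $T=\varepsilon^{2-d}$. Along every zoom at $x$, the blow-up $\nu_\varepsilon$ of $\mu_T$ converges in law to $\mathcal I_{\rho(x)}$ in the vague topology.

*Proof.* Take $V\in C_c(\mathbb R^d)$ and put $V_\varepsilon=\varepsilon^{-2}V\circ\iota_\varepsilon^{-1}$. Then $\nu_\varepsilon(V)=\int_0^TV_\varepsilon(X_t)\,dt$.

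Suppose that $\|V\|_\infty$ is small enough, depending on the support of $V$. By (1), the operator $\mathcal GV_\varepsilon$ then has norm at most $1/3$ on bounded functions. The function $h_\varepsilon:=\sum_{k\ge0}(\mathcal GV_\varepsilon)^k1$ takes values in $[1/2,3/2]$ and solves
$$\mathcal Lh_\varepsilon+V_\varepsilon h_\varepsilon=\lambda_\varepsilon:=\mu(V_\varepsilon h_\varepsilon).$$
By (1), $\mu(|h_\varepsilon-1|)\lesssim\varepsilon^{d-2}$. Applying (2) term by term, we find that $h_\varepsilon\circ\iota_\varepsilon\to h$ uniformly on the support of $V$. Therefore $T\lambda_\varepsilon\to\Lambda:=\rho(x)\int Vh\,dy$.

By Itô's formula,
$$\mathbb E\Big[h_\varepsilon(X_T)\exp\Big(\nu_\varepsilon(V)-\lambda_\varepsilon\int_0^T\frac{dt}{h_\varepsilon(X_t)}\Big)\Big]=\mu(h_\varepsilon)\longrightarrow1 .$$
The variables $h_\varepsilon(X_T)$ and $\lambda_\varepsilon\int_0^Th_\varepsilon(X_t)^{-1}dt$ are uniformly bounded. By stationarity they tend in probability to $1$ and $\Lambda$. The same identity for $2V$ shows that $e^{\nu_\varepsilon(V)}$ is bounded in $L^2$. Thus $\mathbb Ee^{\nu_\varepsilon(V)}\to e^\Lambda$.

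For an arbitrary $V\in C_c$, this applies to $tV$ with $|t|$ small. By (3), $\nu_\varepsilon(V)$ converges in law to $\mathcal I_{\rho(x)}(V)$, which implies the claim (Kallenberg 2017, Chapter 4). ∎

## 4 Exact asymptotics of the transport cost

Let $\mu=\rho\,dx$ be a probability measure on $E$, with $\rho$ continuous and strictly positive. Let $\mu^1_\varepsilon,\mu^2_\varepsilon$ be random probability measures on $E$, and let $2s<\kappa\le d$. We impose two conditions.

**(A1)** For $i=1,2$, all $m\ge1$, $x\in E$, $r\ge\varepsilon$ and $|f|\le\mathbf 1_{B(x,r)}$,
$$\|\mu^i_\varepsilon(f)-\mu(f)\|_{L^m(\mathbb P)}\le C_m\,r^d(\varepsilon/r)^{\kappa/2}.$$

**(A2)** There is a jointly stationary and ergodic pair $\mathbf I=(I^1,I^2)$ of random measures on $\mathbb R^d$, each of intensity $dy$, whose joint law is invariant under $y\mapsto-y$. Along every zoom at $x$, the blow-ups of $(\mu^1_\varepsilon,\mu^2_\varepsilon)$ converge jointly in law to $\mathbf I_{\rho(x)}$, where
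$$I^i_u:=u^{1-d/\kappa}I^i(u^{1/\kappa}\,\cdot).$$

By Fatou's lemma and scaling, the limit inherits (A1):
$$\Big\|I^i(f)-\int f\,dy\Big\|_{L^m(\mathbb P)}\le C_m'\,r^{d-\kappa/2},\qquad r\ge1,\quad|f|\le\mathbf 1_{B(y,r)} .\tag{4}$$
This follows first for continuous $f$, and then for Borel $f$ by approximation in $L^1(dy)$.

**Definition 6.** A *stationary coupling* of $\mathbf I$ is a random measure $\pi$ on $\mathbb R^d\times\mathbb R^d$ whose law is invariant under diagonal shifts and whose pair of marginals has the law of $\mathbf I$. We put
$$\operatorname{cost}(\pi):=\mathbb E\int\mathbf 1_{[0,1]^d}(y)\,|x-y|^p\,d\pi,\qquad c(\mathbf I):=\inf_\pi\operatorname{cost}(\pi).$$

Scaling gives $c(\mathbf I_u)=u^{1-p/\kappa}c(\mathbf I)$. Every diagonally stationary $\pi$ satisfies the mass transport identity
$$\mathbb E\int\mathbf 1_A(x)F(x-y)\,d\pi=\mathbb E\int\mathbf 1_A(y)F(x-y)\,d\pi,\qquad F\ge0,\tag{5}$$
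and both sides are proportional to $|A|$.

**Theorem 7.** Under (A1) and (A2), $c(\mathbf I)<\infty$ and
$$\varepsilon^{-p}\,\mathcal W(\mu^1_\varepsilon,\mu^2_\varepsilon)\longrightarrow c(\mathbf I)\int_E\rho^{1-p/\kappa}\,dx\qquad\text{in }L^1(\mathbb P).$$
Moreover, $c(\mathbf I)>0$ unless $I^1=I^2$ almost surely.

The proof is given in the Appendix. For diffusions we obtain the following result.

**Theorem 8.** Let $X$ be as in Definition 1. Suppose that $d\ge5$ and $p>0$, or that $d\in\{3,4\}$ and $0<p<(d-2)/2$. Then
$$T^{p/(d-2)}\,\mathcal W(\mu_T,\mu)\longrightarrow c_{d,p}\int_M\rho^{1-p/(d-2)}\,dx\qquad\text{in }L^1(\mathbb P),$$
where $c_{d,p}:=c(\mathcal I,dy)\in(0,\infty)$. With $Q_L=[0,L)^d$, this constant also equals
$$c_{d,p}=\lim_{L\to\infty}L^{-d}\,\mathbb E\,\mathcal W\big(\mathcal I|_{Q_L},\,L^{-d}\mathcal I(Q_L)\,dy|_{Q_L}\big).\tag{6}$$

*Proof.* Take $\kappa=d-2$, $\mu^1_\varepsilon=\mu_T$ and $\mu^2_\varepsilon=\mu$. Propositions 3 and 5 give (A1) and (A2), so Theorem 7 yields the convergence.

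For (6), let $E=[0,1]^d$, $\rho=1$ and $\varepsilon=1/L$. Put $\nu=\varepsilon^d\mathcal I(\cdot/\varepsilon)|_E$ and $Z=\nu(E)$. Take $\mu^1_\varepsilon=\nu/Z$, or $dx$ if $Z=0$, and $\mu^2_\varepsilon=dx$.

By (4), $\|Z-1\|_{L^m}\lesssim\varepsilon^{\kappa/2}$. Hence the event $\{|Z-1|>1/2\}$ has probability smaller than any power of $\varepsilon$. Off this event,
$$|\mu_\varepsilon^1(f)-\nu(f)|\le2\nu(|f|)\,|Z-1| .$$
So (A1) follows from (4), and (A2) follows from the stationarity of $\mathcal I$. The expression under the limit in (6) equals $\mathbb E[Z\varepsilon^{-p}\mathcal W(\mu^1_\varepsilon,\mu^2_\varepsilon)]$. The exceptional event contributes $o(1)$, and Theorem 7 gives (6). ∎

**Remark.** The right-hand side of (6) is the interlacement constant of Mariani and Trevisan. The case $b=0$ on the flat torus is therefore their conjecture. The restriction on $(d,p)$ cannot simply be dropped, as the logarithm for $d=4$, $p=2$ shows. We obtain neither a closed form for $c_{d,p}$ nor a rate of convergence.

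## 5 Matching of independent samples

Let $N,N'$ be independent Poisson processes of unit intensity on $\mathbb R^d$.

**Theorem 9.** Let $E$ be a closed connected manifold or a cube, of dimension $d>2(p\wedge1)$. Let $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ be independent, with a common continuous and strictly positive density $\rho$. Then, in $L^1(\mathbb P)$,
$$n^{p/d-1}\min_{\sigma\in S_n}\sum_{j=1}^n|X_j-Y_{\sigma(j)}|^p\longrightarrow c(N,N')\int_E\rho^{1-p/d}\,dx,$$
$$n^{p/d}\,\mathcal W\Big(\frac1n\sum_{j=1}^n\delta_{X_j},\,\rho\,dx\Big)\longrightarrow c(N,dy)\int_E\rho^{1-p/d}\,dx .$$
Both constants are positive and finite.

*Proof.* Take $\kappa=d$ and $\varepsilon=n^{-1/d}$. Rosenthal's inequality bounds the norm in (A1) by $C_mn^{-1}((nr^d)^{1/2}+1)$, which is of the required order for $r\ge\varepsilon$. Condition (A2) is the Poisson limit theorem. By Birkhoff's theorem, the cost between the two empirical measures is attained at a permutation. Apply Theorem 7. ∎

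## Appendix A. Proof of Theorem 7

### A.1 Preliminaries

In the next two lemmas, constants depend on $E$ if $E$ is a closed manifold. For a cube they do not depend on the side length.

An *$r$-partition* of $E$ is a partition into Borel sets of diameter $\lesssim r$ and volume $\gtrsim r^d$. For $r<\operatorname{diam}E$, the Voronoi cells of a maximal $r$-separated set are an example. For $r\in[\operatorname{diam}E,2\operatorname{diam}E]$ we use $\{E\}$. The operator $\Pi_r$ spreads the mass of each cell uniformly over that cell.

For $h\in L^q(E)$ with mean value $\bar h$, define the seminorm
$$\|h\|_*:=\sup_\varphi\int\varphi\,(h-\bar h)\,dx .$$
If $p\ge1$, the supremum is over Lipschitz functions with $\|\nabla\varphi\|_{p'}\le1$, where $1/p+1/p'=1$. If $p<1$, it is over functions with $|\varphi(x)-\varphi(y)|\le|x-y|^p$.

**Lemma 10.** Let $\alpha,\beta$ be finite measures of equal mass.

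(a) For $h\in L^q$, we have $\|h-\Pi_rh\|_*\lesssim r^s\|h\|_q$. In particular, $\|h\|_*\lesssim(\operatorname{diam}E)^s\|h\|_q$.

(b) If $\beta\ge\delta\,dx$ and $\alpha-\beta=h\,dx$ with $h\in L^q$, then $\mathsf D(\alpha,\beta)\lesssim\delta^{1/q-1}\|h\|_*$.

(c) If $\alpha\ge\delta\,dx$ and $\beta\ge\delta\,dx$, then
$$\mathsf D(\alpha,\beta)\lesssim\big(r^p|\alpha-\beta|(E)\big)^{1/q}+\delta^{1/q-1}\|\Pi_r(\alpha-\beta)\|_* .$$

*Proof.* (a) On each cell we may subtract a constant from $\varphi$. For $p<1$ this gives the claim at once. For $p\ge1$, use Hölder's inequality and the Poincaré inequality on a ball of radius $Cr$ around each cell. These balls have bounded overlap.

(b) For $p\le1$ this is Kantorovich duality. For $p>1$ it is the inequality of Peyre (2018) and Ledoux (2017), whose proof we recall. Remove the common singular part of $\alpha$ and $\beta$. By the Hahn–Banach theorem, there is a vector field $j$ with $\int\varphi h=\int j\cdot\nabla\varphi$ and $\|j\|_p=\|h\|_*$.

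The densities $m_t$ of $(1-t)\alpha+t\beta$ satisfy $m_t\ge t\delta$. They solve the continuity equation with velocity $-j/m_t$. The Benamou–Brenier inequality gives
$$\mathsf D(\alpha,\beta)\le\int_0^1(t\delta)^{1/p-1}\|j\|_p\,dt=p\,\delta^{1/p-1}\|h\|_* .$$

(c) Put $h=\alpha-\beta$. Leaving the common mass in place, we get $\mathcal W(\alpha,\beta)\le\mathcal W(h_++\delta\,dx,\,h_-+\delta\,dx)$. Move $h_\pm$ to $\Pi_rh_\pm$, and apply (b). ∎

**Lemma 11 (Chaining).** Let $\zeta$ be a random signed measure on $E$ such that
$$\|\zeta(f)\|_{L^q(\mathbb P)}\lesssim t^d(\varepsilon/t)^{\kappa/2}\qquad\text{whenever }t\ge\varepsilon\text{ and }|f|\le\mathbf 1_{B(x,t)}.$$
Let $\varepsilon\le r\le\operatorname{diam}E$. Let $S$ be a deterministic Markov kernel which moves points by a distance $\lesssim r$ and has density $\lesssim r^{-d}$. Then
$$\big(\mathbb E\|S\zeta\|_*^q\big)^{1/q}\lesssim|E|^{1/q}\,r^s(\varepsilon/r)^{\kappa/2}.$$

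*Proof.* Put $r_k=2^kr$, $h_0=S\zeta$ and $h_k=\Pi_{r_k}h_{k-1}$. Stop when the partition becomes trivial, so that the last function is constant.

The composite kernel producing $h_k$ has range $\lesssim r_k$ and density $\lesssim r_k^{-d}$. Hence $\|h_k(x)\|_{L^q(\mathbb P)}\lesssim(\varepsilon/r_k)^{\kappa/2}$ for each $x$. By Lemma 10(a), the quantity to be estimated is at most
$$C|E|^{1/q}\sum_{k\ge0}r_k^s(\varepsilon/r_k)^{\kappa/2}.$$
The series is geometric because $\kappa>2s$. ∎

Move $\mu^i_\varepsilon$ to $\Pi_\varepsilon\mu^i_\varepsilon$, then to $\Pi_\varepsilon\mu$, and then to $\mu$. Lemmas 10(b) and 11 give the a priori bound
$$\mathbb E\,\mathcal W(\mu^i_\varepsilon,\mu)\lesssim\varepsilon^p.\tag{7}$$

### A.2 Cutting off a stationary coupling

Fix $\delta\in(0,1)$ and let $Q=Q_L$. For a measure $\alpha$ with $\alpha(Q)\le(1+\delta/2)L^d$, define its *padding*
$$\alpha^\sharp:=\alpha|_Q+\big(1+\delta-L^{-d}\alpha(Q)\big)\,dy|_Q .$$
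All paddings have mass $(1+\delta)L^d$ and dominate $(\delta/2)\,dy|_Q$. Put
$$\phi_\delta(L):=L^{-d}\,\mathbb E\Big[\mathcal W\big((I^1)^\sharp,(I^2)^\sharp\big)\,;\ I^1(Q)\vee I^2(Q)\le(1+\delta/2)L^d\Big].$$

**Proposition 12.** For every $\delta\in(0,1)$, $\ \limsup_{L\to\infty}\phi_\delta(L)\le c(\mathbf I)$.

*Proof.* Let $\pi$ be a stationary coupling of finite cost, with marginals $\mathbf I$.

**Step 1: Removing the mean displacement.** Write $K(\mathbf I)=\mathbb E[\pi\mid\mathbf I]$, and let $\mathsf R$ denote reflection in the origin. Replace $\pi$ by
$$\tfrac12\big(K(\mathbf I)+\mathsf RK(\mathsf R\mathbf I)\big).$$
The marginal constraints and the cost are linear in $\pi$, and $\mathsf R\mathbf I$ has the law of $\mathbf I$. The new measure is therefore a stationary coupling with the same marginals and the same cost. It is a function of $\mathbf I$ which commutes almost surely with each shift, so it is ergodic.

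If $p\ge1$, the vector measure $J(dy):=\int(x-y)\,\pi(dx,dy)$ is integrable, and its intensity vanishes by symmetry. The mean ergodic theorem and approximation by step functions give
$$L^{-d}\int_{LA}F(y/L)\cdot J(dy)\longrightarrow0\quad\text{in }L^1(\mathbb P)\tag{8}$$
for every cube $A$ and every continuous vector field $F$.

**Step 2: The cut-off.** Fix $a>0$, $\ell\ge1$ and an integer $k\ge1$. Choose $\eta_0\in C_c^\infty((0,1)^d)$ with $0\le\eta_0\le1$ and $\int\eta_0\ge1-a$, and put $\eta=\eta_0(\cdot/L)$. Let $\sigma^1,\sigma^2$ be the marginals of
$$\sigma(dx,dy):=\eta(x)\mathbf 1_Q(y)\,\pi(dx,dy).$$
We pass from $I^1$ to $I^2$ through the following measures on $Q$:
$$\alpha_0=I^1,\qquad\alpha_1=\sigma^1+(1-\eta)I^1,\qquad\alpha_2=\sigma^2+(1-\eta)I^1,$$
$$\alpha_3=\eta I^2+(1-\eta)I^1,\qquad\alpha_4=I^2 .$$

Divide $Q$ into $k^d$ coarse cubes. Refine these to a grid of fine cubes of side $r\asymp L^{1/(2q)}$. Let $\Omega_L$ be the event that

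- $I^2(A)\le2|A|$ for all fine cubes $A$, and
- $|I^i(f)-\int f|\le\delta L^d/8$ for $i=1,2$ and $f\in\{\mathbf 1_Q,\eta\}$.

By (4), $\mathbb P(\Omega_L^c)$ decays faster than any power of $L$. The variable in the definition of $\phi_\delta$ is $O(L^{d+p})$, so we may restrict it to $\Omega_L$.

On $\Omega_L$, all five measures have mass at most $(1+\delta/2)L^d$, since $\alpha_1(Q)=\alpha_2(Q)\le I^1(Q)$. Put
$$w_j:=\limsup_{L\to\infty}L^{-d}\,\mathbb E\big[\mathcal W(\alpha_{j-1}^\sharp,\alpha_j^\sharp);\Omega_L\big].$$
The triangle inequality and Minkowski's inequality give
$$\limsup_{L\to\infty}\phi_\delta(L)^{1/q}\le\sum_{j=1}^4w_j^{1/q}.\tag{9}$$
Note that $\alpha^\sharp-\beta^\sharp$ is $\alpha-\beta$ minus its mean value on $Q$.

**Step 3: The terms $w_1$, $w_2$ and $w_4$.** The difference $\alpha_0-\alpha_1$ is the first marginal of $\eta(x)\mathbf 1_{Q^c}(y)\pi$. It involves only pairs with $x\in Q$ and $|x-y|\ge a'L$, where $a'>0$ depends on $\eta_0$. By (5) and the finiteness of the cost, its expected mass is $o(L^{d-p})$. Hence $w_1=0$.

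Using the plan $\sigma$, we get $w_2\le\operatorname{cost}(\pi)$.

Next, $\alpha_3-\alpha_4=(1-\eta)(I^1-I^2)$ has expected total variation at most $2aL^d$. By (4), it satisfies the hypothesis of Lemma 11 with $\varepsilon=1$, uniformly in $\eta$. Lemma 10(c) at scale $\ell$ yields
$$w_4\le C\ell^pa+C\delta^{1-q}\ell^{\,q(s-\kappa/2)},$$
where $C$ does not depend on $a$, $\ell$ or $\eta_0$.

**Step 4: The term $w_3$.** The difference $\gamma:=\alpha_2-\alpha_3$ is given by
$$\gamma(dy)=\mathbf 1_Q(y)\int\big(\eta(x)-\eta(y)\big)\,\pi(dx,dy).$$
Constants in this step may depend on $\eta_0$, $\pi$ and $\delta$, but not on $k$.

If $p<1$, then
$$L^{p-d}\,\mathbb E|\gamma|(Q)\lesssim\mathbb E\int\mathbf 1_{[0,1]^d}(y)\,L^p\Big(1\wedge\frac{|x-y|}L\Big)\,d\pi .$$
The integrand is at most $|x-y|^p$ and tends to zero. Hence $w_3=0$.

Now let $p\ge1$. We apply Lemma 10(c) with the fine grid. Since $\mathbb E|\gamma|(Q)\lesssim L^{d-1}$ and $r^p\asymp L^{1/2}$, its first term is negligible.

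For the second term, put $Z(A)=\int\mathbf 1_A(y)|x-y|^p\,d\pi$. On $\Omega_L$, Hölder's inequality gives, for every union $A$ of fine cubes,
$$\Big|\frac{L\gamma(A)}{|A|}\Big|^p\lesssim\frac{I^2(A)^{p-1}Z(A)}{|A|^p}\lesssim\frac{Z(A)}{|A|}.\tag{10}$$
Thus $L\|\Pi_r\gamma\|_p\lesssim Z(Q)^{1/p}$. By Lemma 10(a),
$$\|\Pi_r\gamma\|_*\lesssim k^{-1}Z(Q)^{1/p}+L\|\Pi_{L/k}\gamma\|_p ,\tag{11}$$
where $\Pi_{L/k}$ averages over the coarse cubes.

Taylor's formula gives
$$L\big(\eta(x)-\eta(y)\big)=\nabla\eta_0(y/L)\cdot(x-y)+O\Big(|x-y|\Big(1\wedge\frac{|x-y|}L\Big)\Big).$$
By (8) and dominated convergence, $L\gamma(A)/|A|\to0$ in $L^1(\mathbb P)$ for each of the $k^d$ coarse cubes.

For these cubes, the right-hand side of (10) converges in $L^1(\mathbb P)$ by the ergodic theorem, so it is uniformly integrable. Hence $\mathbf 1_{\Omega_L}L\gamma(A)/|A|\to0$ in $L^p(\mathbb P)$. On $\Omega_L$, the last term of (11) therefore has $p$-th moment $o(L^d)$. We conclude that $w_3\lesssim k^{-p}$.

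Finally, in (9) let $k\to\infty$, then $a\to0$, and then $\ell\to\infty$. This gives $\limsup_L\phi_\delta(L)\le\operatorname{cost}(\pi)$. ∎

### A.3 Proof of the main result

We drop the index $\varepsilon$ from $\mu^i_\varepsilon$ and write
$$Y_\varepsilon:=\varepsilon^{-p}\mathcal W(\mu^1,\mu^2),\qquad Y_\infty:=c(\mathbf I)\int_E\rho^{1-p/\kappa}\,dx .$$

**Step 1: Lower bound.** Let $H_\varepsilon$ be events with $\mathbb P(H_\varepsilon)\ge c_0>0$, along some sequence $\varepsilon\to0$. We show that
$$\liminf\mathbb E[Y_\varepsilon\mid H_\varepsilon]\ge Y_\infty.\tag{12}$$
Choose an optimal plan $\pi_\varepsilon$ measurably. Put $t=\sqrt\varepsilon$, let $\omega_d$ be the volume of the Euclidean unit ball, and define
$$e_\varepsilon(z):=\frac1{\omega_dt^d\varepsilon^p}\,\mathbb E\Big[\int\mathbf 1_{B(z,t)}(y)\,|x-y|^p\,d\pi_\varepsilon\,\Big|\,H_\varepsilon\Big].$$
Then $\int e_\varepsilon\,dz\le(1+o(1))\,\mathbb E[Y_\varepsilon\mid H_\varepsilon]$. By Fatou's lemma, it suffices to prove $\liminf e_\varepsilon(z)\ge c(\mathbf I_{\rho(z)})$ for each interior point $z$. Pass to a subsequence along which $e_\varepsilon(z)\to e<\infty$.

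Let $\xi$ be independent and uniform on the Euclidean ball of radius $t-\varepsilon^{3/4}$. Put $\iota(y)=\exp_z(\xi+\varepsilon y)$ for $|y|<\varepsilon^{-1/2}$. Let $\nu^1,\nu^2$ be the blow-ups of $\mu^1,\mu^2$, and let $\tilde\pi$ be $\varepsilon^{-d}$ times the pull-back of $\pi_\varepsilon$ by $\iota\times\iota$. Averaging over $\xi$ gives, for bounded Borel sets $A$,
$$\mathbb E\Big[\varepsilon^{-d-p}\int\mathbf 1_{\iota(A)}(y)\,|x-y|^p\,d\pi_\varepsilon\,\Big|\,H_\varepsilon\Big]\le|A|\,e+o(1).\tag{13}$$

Without conditioning, $(\nu^1,\nu^2)$ converges in law to $\mathbf I_{\rho(z)}$, because (A2) holds along every zoom. The conditional laws are at most $c_0^{-1}$ times the unconditional ones, and the marginals of $\tilde\pi$ are at most $\nu^1$ and $\nu^2$. Hence, given $H_\varepsilon$, the triple $(\nu^1,\nu^2,\tilde\pi)$ is tight. Let $(\nu^1_\infty,\nu^2_\infty,\pi)$ be a limit point.

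Shifting $\xi$ by a fixed multiple of $\varepsilon$ changes its law by $o(1)$ in total variation. The limit triple is therefore stationary. The law of $(\nu^1_\infty,\nu^2_\infty)$ is stationary and absolutely continuous with respect to the ergodic law of $\mathbf I_{\rho(z)}$. So these two laws coincide.

The marginals of $\pi$ are at most $\nu^1_\infty$ and $\nu^2_\infty$. By (13), pairs with $y$ in a fixed bounded set and rescaled distance greater than $R$ have expected mass $O(R^{-p})$. No mass is thus lost in the limit, and the second marginal equals $\nu^2_\infty$. By (5), the first marginal has intensity $\rho(z)\,dy$, so it equals $\nu^1_\infty$.

Thus $\pi$ is a stationary coupling of $\mathbf I_{\rho(z)}$. By (13) and lower semicontinuity, $\operatorname{cost}(\pi)\le e$. This proves (12). Together with (7), it also shows that $c(\mathbf I)<\infty$.

**Step 2: Upper bound.** Fix $\delta\in(0,1)$ and $L\ge1$, and put $r=Lε$. We first construct a family of cells.

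For $\theta>0$, Vitali's theorem provides finitely many disjoint normal-coordinate cubes which cover $E$ up to volume $\theta$. They can be chosen so that the metric is within a factor $1+\theta$ of the Euclidean one on the doubled cubes. Fill them with grid cubes of side $r$, and let $\theta\to0$ sufficiently slowly as $\varepsilon\to0$. If $E$ is a cube, use a single grid.

We obtain disjoint cells $Q=\iota(Q_L)$ whose union $U$ satisfies $|E\setminus U|\to0$. For an interior point $x$, every sequence of cells containing $x$ comes from a zoom at $x$.

Put $\mu_Q=\mu|_Q/\mu(Q)$ and define the Markov kernel
$$S\zeta:=\sum_Q\zeta(Q)\mu_Q+\Pi_r(\zeta|_{U^c}).$$
Call a cell *good* if $\mu^i(Q)\le(1+\delta/2)\mu(Q)$ for $i=1,2$, and *bad* otherwise. Set
$$\tilde\mu^i:=\sum_{Q\text{ good}}\mu^i|_Q+\sum_{Q\text{ bad}}\mu^i(Q)\mu_Q+\Pi_r(\mu^i|_{U^c}),\qquad\beta^i:=\tilde\mu^i+\delta\mu-S(\mu^i-\mu).$$
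Explicitly,
$$\beta^i=\sum_{Q\text{ good}}\Big[\mu^i|_Q+\big((1+\delta)\mu(Q)-\mu^i(Q)\big)\mu_Q\Big]+\beta^0,\tag{14}$$
where
$$\beta^0=(1+\delta)\sum_{Q\text{ bad}}\mu|_Q+\delta\mu|_{U^c}+\Pi_r(\mu|_{U^c})$$
is nonnegative and does not depend on $i$.

Pass from $(1+\delta)\mu^i$ through $\mu^i+\delta\mu$ and $\tilde\mu^i+\delta\mu$ to $\beta^i$. This gives
$$\mathsf D(\mu^1,\mu^2)\le\mathsf D(\beta^1,\beta^2)+\sum_{i=1}^2\Big[\delta^{1/q}\mathsf D(\mu^i,\mu)+\mathsf D(\mu^i,\tilde\mu^i)+\mathsf D(\tilde\mu^i+\delta\mu,\beta^i)\Big].$$
We bound the three terms in brackets in $L^q(\mathbb P)$.

- By (7), the first is at most $C\delta^{1/q}\varepsilon^s$.
- By (A1) and the Cauchy–Schwarz and Markov inequalities, $\mathbb E[\mu^i(Q);Q\text{ bad}]\le C_\delta\,\mu(Q)L^{-q\kappa/2}$. Also $\mathbb E\mu^i(U^c)\to0$, by Lemma 11's hypothesis (A1) applied with a ball covering $E$. The second term is therefore at most $\varepsilon^s(C_\delta L^{s-\kappa/2}+o(1))$.
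- By Lemmas 10(b) and 11, the third is at most $C_\delta\,\varepsilon^sL^{s-\kappa/2}$.

By (14), $\mathcal W(\beta^1,\beta^2)$ is at most the sum, over the good cells, of the costs between the two measures in square brackets.

Consider the contribution of the cell containing $x$. Pull it back to $Q_L$ and divide by $\varepsilon^pr^d$. The result is a bounded function of the blow-ups of $\mu^1$, $\mu^2$ and $\mu$. It is upper semicontinuous at triples which do not charge $\partial Q_L$, since the condition defining a good cell is closed. The limit in (A2) almost surely does not charge $\partial Q_L$.

By (A2) and scaling, the upper limit of the expectation is thus at most $\rho(x)^{1-p/\kappa}\phi_\delta(L\rho(x)^{1/\kappa})$. Put $L_0=L\min\rho^{1/\kappa}$. The reverse Fatou lemma gives
$$\limsup_{\varepsilon\to0}(\mathbb EY_\varepsilon)^{1/q}\le\Big(\sup_{L'\ge L_0}\phi_\delta(L')\int_E\rho^{1-p/\kappa}dx\Big)^{1/q}+C\delta^{1/q}+C_\delta L^{s-\kappa/2}.$$
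Let $L\to\infty$, use Proposition 12, and then let $\delta\to0$. We obtain $\limsup\mathbb EY_\varepsilon\le Y_\infty$.

**Step 3: Convergence in $L^1$ and positivity.** For $v>0$, apply (12) to $H_\varepsilon=\{Y_\varepsilon<Y_\infty-v\}$. It follows that these events have probability tending to zero. Hence $\mathbb E(Y_\infty-Y_\varepsilon)_+\to0$. By Step 2,
$$\mathbb E|Y_\varepsilon-Y_\infty|=\mathbb EY_\varepsilon-Y_\infty+2\,\mathbb E(Y_\infty-Y_\varepsilon)_+\longrightarrow0 .$$

Finally, let $f$ be Lipschitz with compact support. For every stationary coupling $\pi$ and every $v>0$, identity (5) gives
$$\mathbb E|I^1(f)-I^2(f)|\le\mathbb E\int|f(x)-f(y)|\,d\pi\le C_f\big(v+v^{-p}\operatorname{cost}(\pi)\big).$$
If $c(\mathbf I)=0$, this forces $I^1=I^2$ almost surely. ∎

## References

- Aeckerle-Willems, C. and Strauch, C. (2018). Sup-norm adaptive simultaneous drift estimation for ergodic diffusions. arXiv:1808.10660.
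- Aubin, T. (1998). *Some Nonlinear Problems in Riemannian Geometry.* Springer.
- Barthe, F. and Bordenave, C. (2013). Combinatorial optimization over two random point sets. *Séminaire de Probabilités XLV.*
- Dal Maso, G. and Modica, L. (1986). Nonlinear stochastic homogenization and ergodic theory. *J. Reine Angew. Math.* 368.
- Dereich, S., Scheutzow, M. and Schottstedt, R. (2013). Constructive quantization: approximation by empirical measures. *Ann. Inst. H. Poincaré Probab. Statist.* 49.
- Dobrić, V. and Yukich, J. E. (1995). Asymptotics for transportation cost in high dimensions. *J. Theoret. Probab.* 8.
- Goldman, M. and Trevisan, D. (2021). Convergence of asymptotic costs for random Euclidean matching problems. *Probab. Math. Phys.* 2.
- Huesmann, M., Goldman, M. and Trevisan, D. (2024). Asymptotics for random quadratic transportation costs. Preprint.
- Huesmann, M. and Sturm, K.-T. (2013). Optimal transport from Lebesgue to Poisson. *Ann. Probab.* 41.
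- Kallenberg, O. (2017). *Random Measures, Theory and Applications.* Springer.
- Ledoux, M. (2017). On optimal matching of Gaussian samples. *Zap. Nauchn. Sem. POMI* 457.
- Mariani, M. and Trevisan, D. (2025). Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements. *Stochastic Process. Appl.*
- Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24.
- Sznitman, A.-S. (2013). On scaling limits and Brownian interlacements. *Bull. Braz. Math. Soc.* 44.
- Trevisan, D., Wang, F.-Y. and Zhu, J.-X. (2025). Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds. *Electron. Commun. Probab.*
- Wang, F.-Y. and Zhu, J.-X. (2023). Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds. *Ann. Inst. H. Poincaré Probab. Statist.* 59.
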